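\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mix}{\mathrm{mix}}

\title[Compact approximation and mixing bimodules]{Compact approximation and mixing bimodules for arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Anantharaman-Delaroche's compact approximation property is equivalent to the Haagerup property for every von Neumann algebra. Both hold as soon as the identity bimodule is weakly contained in a mixing bimodule. We also answer the question of Okayasu, Ozawa and Tomatsu whether mixing bimodules are strictly mixing: this is true over semi-finite algebras, and false over every factor of type III$_\lambda$, $0<\lambda\leq 1$, with separable predual. As an application, an increasing union of subalgebras satisfying modular compactness generates an algebra with the Haagerup property.
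\end{abstract}

\maketitle

\section{Introduction}

A discrete group has the Haagerup property when the constant function $1$ is a pointwise limit of positive definite functions vanishing at infinity. The notion goes back to Haagerup's work on free groups \cite{Haa79}. Its counterpart for finite von Neumann algebras \cite{Cho} uses completely positive maps that act as compact operators on $L^2$. Caspers and Skalski \cite{CS} and Okayasu and Tomatsu \cite{OT} extended this to algebras without a trace, and their definitions agree \cite{COST}.

In 1995 Anantharaman-Delaroche had proposed another definition, which needs neither a trace nor an action on $L^2$ \cite[Definition 4.13]{AD}.

\begin{dfn}\label{Dfn=CAP}
A von Neumann algebra $M$ has the \emph{compact approximation property} if there is a net of normal completely positive maps $\Phi_i:M\to M$ such that $\Phi_i(a)\to a$ $\sigma$-weakly for all $a\in M$, and the map $M\ni a\mapsto\Phi_i(a)\xi$ is compact for all $i$ and all $\xi\in L^2(M)$.
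\end{dfn}

She showed that for finite algebras this follows from the Haagerup property, and that the converse holds for von Neumann algebras of discrete groups. The converse for II$_1$ factors remained open until the work of Ding, Kunnawalkam Elayavalli and Peterson \cite{DKP}. In type III both notions have been in use; see for instance \cite{HR}, where Definition \ref{Dfn=CAP} is the one adopted for free Araki--Woods factors.

A parallel problem concerns bimodules. Extending a theorem of Bannon and Fang \cite{BF}, Okayasu, Ozawa and Tomatsu \cite{OOT} proved that $M$ has the Haagerup property if and only if $L^2(M)$ is weakly contained in a \emph{strictly mixing} bimodule. This is a bimodule generated by vectors whose coefficients are compact on $L^2$ (Definition \ref{Dfn=Strict}). The more elementary notion, which goes back to Peterson and Sinclair \cite{PS}, is the following.

\begin{dfn}\label{Dfn=Mixing}
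An $M$-$N$ bimodule $\cH$ is \emph{mixing} if $\la a_i\xi x_i,\xi\ra\to0$ for all $\xi\in\cH$ and all bounded nets $(a_i)$ in $M$ and $(x_i)$ in $N$, one of which is $\sigma$-weakly null.
\end{dfn}

Strictly mixing bimodules are mixing \cite[Lemma 6]{OOT}, and the converse is left open there. We settle both problems. The first has a positive answer in all types.

\begin{thm}\label{Thm=Main}
For an arbitrary von Neumann algebra $M$ the following are equivalent:
\begin{enumerate}
\item $M$ has the Haagerup property;
\item $M$ has the compact approximation property;
\item the identity bimodule $L^2(M)$ is weakly contained in a mixing $M$-$M$ bimodule.
\end{enumerate}
\end{thm}

The answer to the second depends on the type.

\begin{thm}\label{Thm=SemiFinite}
If $M$ and $N$ are semi-finite, then every mixing $M$-$N$ bimodule is strictly mixing.
\end{thm}

\begin{thm}\label{Thm=Counter}
Let $M$ and $N$ have separable preduals. Suppose that $M$ is diffuse, and that there is a normal faithful conditional expectation from $N$ onto a copy of a Powers factor $R_\mu$, $0<\mu<1$. Then there is a non-zero mixing $M$-$N$ bimodule which is not strictly mixing.
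\end{thm}

Theorem \ref{Thm=Counter} applies when $M=N$ is a factor of type III$_\lambda$, $0<\lambda\leq1$. The two theorems decide the question for all pairs of factors with separable preduals, neither of which is of type III$_0$ (Corollary \ref{Cor=Factors}). We do not determine what happens for a general III$_0$ factor. Theorem \ref{Thm=Main} has no such exception.

Condition (3) of Theorem \ref{Thm=Main} asks for very little compactness, and we give one application of this. Its hypothesis is the modular compactness condition from algebraic quantum field theory \cite{BDL}. No conditional expectations onto the subalgebras are assumed.

\begin{cor}\label{Cor=Modular}
Let $M$ have a cyclic and separating vector $\Omega$ with modular operator $\Delta$. Suppose that $M$ is generated by an increasing net of unital von Neumann subalgebras $M_i$ such that each map $M_i\ni a\mapsto\Delta^{1/4}a\Omega$ is compact. Then $M$ has the Haagerup property.
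\end{cor}

The proofs proceed as follows. In the presence of traces, Grothendieck's inequality shows that a mixing vector acquires a compact coefficient after it is cut by a large projection. This step is close in spirit to \cite{DKP}, and for finite algebras Theorem \ref{Thm=SemiFinite} should be regarded as a form of the results proved there. Theorem \ref{Thm=Counter} shows that the step has no analogue in type III, where a mixing bimodule may contain no non-zero vector with a compact coefficient. We therefore change the bimodule: we induce it to the continuous cores, apply the semi-finite result, and restrict back. Passage to the core is also the method by which weight independence is obtained in \cite{CS} and the bimodule characterization in \cite{OOT}.

\medskip
\noindent\textbf{Contents.} Section \ref{Sect=Prelim} lists the known results that we use. Section \ref{Sect=Mixing} describes mixing in terms of compact operators. Theorem \ref{Thm=SemiFinite} is proved in Section \ref{Sect=SemiFinite}, and Theorem \ref{Thm=Main} and Corollary \ref{Cor=Modular} in Section \ref{Sect=General}. Section \ref{Sect=Counter} contains the counterexamples.

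\section{Preliminaries}\label{Sect=Prelim}

\noindent\textbf{Convention.} Von Neumann algebras are arbitrary unless stated otherwise. Weights are normal, semi-finite and faithful. Inner products are linear in the first variable.

\medskip
An $M$-$N$ bimodule is a Hilbert space with commuting normal unital representations of $M$ and $N^{\mathrm{op}}$, written $a\xi x$. A subset $X$ is \emph{cyclic} if $MXN$ has dense linear span. We write $\overline{\cH}$ for the conjugate $N$-$M$ bimodule and $\cH\preceq\cK$ for weak containment. The relative tensor product is associative and preserves weak containment in each variable. We refer to \cite[Section 2]{OOT} and \cite{Tak} for these facts.

The standard form $L^2(M)$ is a bimodule under $a\xi x=aJx^*J\xi$. For a weight $\varphi$, the GNS vector of $a\in\mathfrak n_\varphi$ is denoted by $a\varphi^{1/2}$, and $\varphi^{1/2}a^*=Ja\varphi^{1/2}$. If $\varphi$ is a state and $\Omega=\varphi^{1/2}$, then $\Omega x^*=\Delta^{1/2}x^*\Omega$. Hence
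\begin{equation}\label{Eqn=KMS}
\la a\Omega x,\Omega\ra=\la\Delta^{1/4}a\Omega,\Delta^{1/4}x^*\Omega\ra,\qquad \|\Delta^{1/4}x\Omega\|\leq\|x\|,\qquad a,x\in M.
\end{equation}

A normal completely positive map $\theta:M\to N$ defines a bimodule $\cH_\theta$. It is the separated completion of the algebraic tensor product of $M$ and $L^2(N)$ for
\[
\la b\otimes\zeta,b'\otimes\zeta'\ra=\la\theta(b'^*b)\zeta,\zeta'\ra,
\]
with $a(b\otimes\zeta)x=ab\otimes\zeta x$.

Fix weights $\varphi$ on $M$ and $\psi$ on $N$. A vector $\xi$ in an $M$-$N$ bimodule $\cH$ is \emph{left bounded} if $L(\xi):\psi^{1/2}x\mapsto\xi x$ extends to a bounded operator $L^2(N)\to\cH$. It is \emph{bounded} if in addition $R(\xi):a\varphi^{1/2}\mapsto a\xi$ extends to a bounded operator $L^2(M)\to\cH$. For left bounded $\xi$ the operator $L(\xi)$ is a right module map, and $\theta_\xi(a)=L(\xi)^*aL(\xi)$ defines a normal completely positive map $M\to N$. For bounded $\xi$ we put $T(\xi)=L(\xi)^*R(\xi)$. By \cite[Lemma 2]{OOT},
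\begin{equation}\label{Eqn=T}
T(\xi)a\varphi^{1/2}=\theta_\xi(a)\psi^{1/2},\qquad \la\theta_\xi(a)\psi^{1/2},\psi^{1/2}x^*\ra=\la a\xi x,\xi\ra,\qquad a\in\mathfrak n_\varphi,\ x\in\mathfrak n_\psi.
\end{equation}

\begin{dfn}[{\cite[Definition 4]{OOT}}]\label{Dfn=Strict}
Let $\cH_\mix$ be the set of bounded vectors $\xi\in\cH$ for which $T(\xi)$ is compact. The bimodule $\cH$ is \emph{strictly mixing} if $\cH_\mix$ is cyclic.
\end{dfn}

Passing to $\overline{\cH}$ exchanges $L$ and $R$, and so replaces $T(\xi)$ by $JT(\xi)^*J$. Thus $\cH$ is strictly mixing if and only if $\overline{\cH}$ is.

\begin{thm}[{\cite[Theorem 1, Proposition 7, Corollary 8, Theorem 9]{OOT}}]\label{Thm=OOT}
\leavevmode
\begin{enumerate}
\item[(a)] The bounded vectors are dense in any bimodule.
\item[(b)] A relative tensor product is strictly mixing if one of its factors is.
\item[(c)] Strict mixing does not depend on the choice of $\varphi$ and $\psi$.
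\item[(d)] $M$ has the Haagerup property if and only if $L^2(M)$ is weakly contained in a strictly mixing $M$-$M$ bimodule.
\end{enumerate}
\end{thm}

We need two more facts about the Haagerup property, both from \cite{OT}. It passes to corners. Moreover, if $M$ has this property and $\Omega$ is the vector of a faithful normal state, then there are normal completely positive contractions $\Phi_i\to\mathrm{id}$ (pointwise $\sigma$-weakly) such that each map
\begin{equation}\label{Eqn=OT}
\Delta^{1/4}a\Omega\mapsto\Delta^{1/4}\Phi_i(a)\Omega
\end{equation}
extends to a compact operator on $L^2(M)$ \cite[Theorem 4.9]{OT}.

The last tool is the non-commutative Grothendieck inequality, in the following form.

\begin{lem}\label{Lem=GT}
Let $\cK$ be a Hilbert space and let $S:M\to\cK$ be linear and $\sigma$-weak/weak continuous. There is $\chi\in M_*^+$ with $\chi(1)=2$ such that
\[
\|Sa\|^2\leq\|S\|^2\chi(a^*a+aa^*),\qquad a\in M.
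\]
\end{lem}
\begin{proof}
The bilinear form $V(a,b)=\la Sa,S(b^*)\ra$ is separately normal and $\|V\|\leq\|S\|^2$. Haagerup's theorem \cite{Haa85} gives normal states $f_1,f_2,g_1,g_2$ with
\[
|V(a,b)|\leq\|V\|\,\big(f_1(a^*a)+f_2(aa^*)\big)^{1/2}\big(g_1(b^*b)+g_2(bb^*)\big)^{1/2}.
\]
Take $b=a^*$ and $\chi=\frac12(f_1+f_2+g_1+g_2)$.
\end{proof}

\section{Mixing and compactness}\label{Sect=Mixing}

For vectors $\xi,\eta$ in an $M$-$N$ bimodule define
\[
C_{\xi,\eta}:M\to N_*,\qquad C_{\xi,\eta}(a)(x)=\la a\xi x,\eta\ra,
\]
and put $C_\xi=C_{\xi,\xi}$. This map is $\sigma$-weak/weak continuous and has norm at most $\|\xi\|\|\eta\|$. The unit ball of $M$ is $\sigma$-weakly compact. So a $\sigma$-weak/weak continuous operator on $M$ is compact exactly when it sends bounded $\sigma$-weakly null nets to norm null nets.

\begin{lem}\label{Lem=Mixing}
For an $M$-$N$ bimodule $\cH$ the following are equivalent:
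\begin{enumerate}
\item $\cH$ is mixing;
\item $C_\xi$ is compact for every $\xi\in\cH$;
\item $C_\xi$ is compact for every $\xi$ in some cyclic subset of $\cH$.
\end{enumerate}
In particular, direct sums of mixing bimodules are mixing.
\end{lem}
\begin{proof}
The part of Definition \ref{Dfn=Mixing} in which $(a_i)$ is null says that $C_\xi$ is compact. The part in which $(x_i)$ is null says that its adjoint $N\to M_*$ is compact. By Schauder's theorem these are the same condition. So (1) and (2) are equivalent, and they imply (3).

Assume (3). Take $\xi$ in the cyclic set and let $\cH(\xi)$ be the closed span of $M\xi N$. Since
\[
C_{b\xi y,\,b'\xi y'}(a)(x)=C_\xi(b'^*ab)(yxy'^*),
\]
linearity and norm continuity show that $C_{\zeta,\zeta'}$ is compact for all $\zeta,\zeta'\in\cH(\xi)$. The projection $P$ onto $\cH(\xi)$ commutes with both actions. Therefore $C_{\zeta,\eta}=C_{\zeta,P\eta}$ is compact for all $\zeta\in\cH(\xi)$ and $\eta\in\cH$. The spaces $\cH(\xi)$ together have dense span, which gives (2).
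\end{proof}

\begin{lem}\label{Lem=Fusion}
A relative tensor product is mixing if one of its factors is.
\end{lem}
\begin{proof}
Let $\cH$ be a mixing $M$-$N$ bimodule and $\cK$ any $Q$-$M$ bimodule. The vectors $\eta\otimes\xi$, with $\eta\in\cK$ left bounded and $\xi\in\cH$, have dense span in $\cK\otimes_M\cH$. By the definition of the inner product,
\[
\la b(\eta\otimes\xi)x,\eta\otimes\xi\ra=\la\theta_\eta(b)\xi x,\xi\ra,\qquad b\in Q,\ x\in N.
\]
Thus $C_{\eta\otimes\xi}=C_\xi\circ\theta_\eta$ is compact, and Lemma \ref{Lem=Mixing} applies. The other case follows by taking conjugates, because Definition \ref{Dfn=Mixing} is symmetric in $M$ and $N$.
\end{proof}

\begin{lem}\label{Lem=Maps}
Let $\Phi_i:M\to M$ be normal completely positive maps converging to the identity pointwise $\sigma$-weakly. If each $\cH_{\Phi_i}$ is mixing, then $L^2(M)$ is weakly contained in a mixing bimodule.
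\end{lem}
\begin{proof}
For $\xi\in L^2(M)$ and $a,x\in M$ we have, in $\cH_{\Phi_i}$,
\begin{equation}\label{Eqn=Coefficient}
\la a(1\otimes\xi)x,1\otimes\xi\ra=\la\Phi_i(a)\xi,\xi x^*\ra.
\end{equation}
This tends to $\la a\xi x,\xi\ra$. Hence $L^2(M)\preceq\bigoplus_i\cH_{\Phi_i}$.
\end{proof}

\section{Mixing bimodules over semi-finite von Neumann algebras}\label{Sect=SemiFinite}

We start with a lemma of Egorov type. Here $M$ is viewed as a subspace of $L^2(M,\tau)$.

\begin{lem}\label{Lem=Egorov}
Let $\tau$ be a faithful normal finite trace on $M$, let $\cK$ be a Hilbert space, and let $T:L^2(M,\tau)\to\cK$ be bounded. Suppose that $T$ maps the unit ball of $M$ to a relatively compact set. Then for every $\epsilon>0$ there is a projection $p\in M$ with $\tau(1-p)\leq\epsilon$ such that $a\mapsto T(pap)$ is compact on $L^2(M,\tau)$.
\end{lem}
\begin{proof}
For $n\geq1$ put $c_n=2^{n+1}/\epsilon$. By the compactness assumption there is a finite rank orthogonal projection $\Pi_n$ on $\cK$ such that the map
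\[
S_n=(1-\Pi_n)T|_M:M\to\cK
\]
satisfies $\|S_n\|^2\leq1/(nc_n)$. It is $\sigma$-weak/weak continuous. Lemma \ref{Lem=GT} provides $h_n\in L^1(M,\tau)_+$ with $\tau(h_n)=2$ and
\[
\|S_na\|^2\leq\frac1{nc_n}\,\tau\big(h_n(a^*a+aa^*)\big),\qquad a\in M.
\]
Let $p_n$ be the spectral projection of $h_n$ for $[0,c_n]$. Then $\tau(1-p_n)\leq2/c_n=2^{-n}\epsilon$, so $p=\bigwedge_np_n$ satisfies $\tau(1-p)\leq\epsilon$.

If $a\in pMp$, then $a^*a$ and $aa^*$ are supported under $p_n$, and $h_np_n\leq c_n$. Thus
\[
\|(1-\Pi_n)Ta\|^2\leq\frac2n\|a\|_2^2.
\]
So the operator $a\mapsto T(pap)$ is within $(2/n)^{1/2}$ of a finite rank operator, for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=SemiFinite}]
By Theorem \ref{Thm=OOT}(c) we may take the weights to be traces $\tau_M$ and $\tau_N$. Let $\cH$ be mixing. We show that $\cH_\mix$ is dense in $\cH$.

Let $\xi$ be a bounded vector. Because the weights are traces, $e\xi f$ is bounded for any projections $e\in M$ and $f\in N$. From $L(e\xi f)=eL(\xi)f$ we get
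\begin{equation}\label{Eqn=Cut}
\theta_{e\xi f}(a)=f\theta_\xi(eae)f.
\end{equation}
Fix $e$ and $f$ of finite trace, and put $\zeta=e\xi f$ and $\theta=\theta_\zeta$. By \eqref{Eqn=T},
\[
C_\zeta(a)(x)=\tau_N(\theta(a)x),\qquad a\in eMe,\ x\in N.
\]
Since $C_\zeta$ is compact, $\theta$ maps the unit ball of $eMe$ to a relatively compact subset of $L^1(N,\tau_N)$. This subset is bounded in operator norm. The inequality $\|y\|_2^2\leq\|y\|\,\|y\|_1$ then shows that it is relatively compact in $L^2(N,\tau_N)$.

We may therefore apply Lemma \ref{Lem=Egorov} to the restriction of $T(\zeta)$ to $L^2(eMe)$. For each $\epsilon>0$ it gives a projection $p\leq e$ with $\tau_M(e-p)\leq\epsilon$ such that $a\mapsto T(\zeta)(pap)$ is compact on $L^2(M,\tau_M)$. By \eqref{Eqn=Cut} this operator is $T(p\xi f)$, so $p\xi f\in\cH_\mix$.

As $\epsilon\to0$ we have $p\to e$ strongly. Hence $e\xi f$ lies in the closure of $\cH_\mix$. Letting $e$ and $f$ increase to $1$, we find that $\xi$ does too. Theorem \ref{Thm=OOT}(a) finishes the proof.
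\end{proof}

\section{The compact approximation property for arbitrary von Neumann algebras}\label{Sect=General}

\subsection{Induction to the continuous core}

Let $\sigma$ be the modular group of a weight on $M$. The crossed product $\widetilde M=M\rtimes_\sigma\mathbb R$ is semi-finite \cite{Tak}. Write $\cK_M$ for $L^2(\widetilde M)$ regarded as an $\widetilde M$-$M$ bimodule, and put
\[
\cG_M=\overline{\cK_M}\otimes_{\widetilde M}\cK_M.
\]
This is $L^2(\widetilde M)$ regarded as an $M$-$M$ bimodule. Concretely, it is $L^2(\mathbb R,L^2(M))$ with the actions $(a\zeta x)(t)=\sigma_{-t}(a)\zeta(t)x$.

Take unit vectors $f_k\in L^2(\mathbb R)$ with supports shrinking to $0$. For $\xi\in L^2(M)$ and $a,x\in M$,
\[
\la a(f_k\otimes\xi)x,f_k\otimes\xi\ra=\int|f_k(t)|^2\la\sigma_{-t}(a)\xi x,\xi\ra\,dt\longrightarrow\la a\xi x,\xi\ra.
\]
Therefore
\begin{equation}\label{Eqn=Weak}
L^2(M)\preceq\cG_M.
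\end{equation}

\begin{prop}\label{Prop=Average}
Let $\cH$ be a mixing $M$-$N$ bimodule. Then $\cG_M\otimes_M\cH\otimes_N\cG_N$ is strictly mixing and weakly contains $\cH$.
\end{prop}
\begin{proof}
The $\widetilde M$-$\widetilde N$ bimodule
\[
\widetilde{\cH}=\cK_M\otimes_M\cH\otimes_N\overline{\cK_N}
\]
is mixing by Lemma \ref{Lem=Fusion}. Both cores are semi-finite, so it is strictly mixing by Theorem \ref{Thm=SemiFinite}. By Theorem \ref{Thm=OOT}(b), so is
\[
\overline{\cK_M}\otimes_{\widetilde M}\widetilde{\cH}\otimes_{\widetilde N}\cK_N\cong\cG_M\otimes_M\cH\otimes_N\cG_N.
\]
The weak containment follows from \eqref{Eqn=Weak}, applied to $M$ and to $N$.
\end{proof}

\subsection{Main results of the section}

\begin{proof}[Proof of Theorem \ref{Thm=Main}]
(1)$\Rightarrow$(2). Suppose first that $M$ is $\sigma$-finite, and take $\Omega$ and $\Phi_i$ as in \eqref{Eqn=OT}. For $r>0$ define a normal unital completely positive map by
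\[
\gamma_r(a)=\sqrt{r/\pi}\int e^{-rt^2}\sigma_t(a)\,dt,
\]
where $\sigma$ is the modular group of $\Omega$. Then
\[
\gamma_r(\Phi_i(a))\Omega=\Big(e^{-(\log\Delta)^2/4r}\Delta^{-1/4}\Big)\Delta^{1/4}\Phi_i(a)\Omega,
\]
and the operator in brackets is bounded. So $a\mapsto\gamma_r(\Phi_i(a))\Omega$ is compact.

Since $\Omega$ is separating, $\gamma_r\circ\Phi_i$ sends bounded $\sigma$-weakly null nets to $\sigma$-strongly null nets. Hence $a\mapsto\gamma_r(\Phi_i(a))\xi$ is compact for every vector $\xi$ in every normal representation of $M$. Taking the limit in $i$ and then in $r$ shows that the identity is in the pointwise $\sigma$-weak closure of these maps.

For general $M$, apply this to each $\sigma$-finite corner $pMp$, compose with $a\mapsto pap$, and let $p$ increase to $1$.

(2)$\Rightarrow$(3). Let $\Phi_i$ be as in Definition \ref{Dfn=CAP}. The vectors $1\otimes\xi$ form a cyclic subset of $\cH_{\Phi_i}$, and \eqref{Eqn=Coefficient} shows that each $C_{1\otimes\xi}$ is compact. Apply Lemmas \ref{Lem=Mixing} and \ref{Lem=Maps}.

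(3)$\Rightarrow$(1). Let $L^2(M)\preceq\cH$ with $\cH$ mixing. By Proposition \ref{Prop=Average}, $\cH$ is weakly contained in a strictly mixing bimodule, and hence so is $L^2(M)$. Theorem \ref{Thm=OOT}(d) gives the Haagerup property.
\end{proof}

\begin{rmk}
The maps built for (1)$\Rightarrow$(2) are contractive, while (2)$\Rightarrow$(3) uses no bound on their norms. So it makes no difference whether contractivity is required in Definition \ref{Dfn=CAP}.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{Cor=Modular}]
Let $\varepsilon_i:M\to M_i$ be the generalized conditional expectation of Accardi and Cecchini \cite{AC} associated with $\Omega$. It is normal, unital and completely positive. Since the $M_i$ increase and generate $M$, the martingale theorem of Hiai and Tsukada \cite{HT} gives $\varepsilon_i(a)\to a$ strongly for every $a\in M$.

Regard $\varepsilon_i$ as a map into $M$. The vector $1\otimes\Omega$ is cyclic in $\cH_{\varepsilon_i}$, and by \eqref{Eqn=KMS},
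\[
C_{1\otimes\Omega}(a)(x)=\la\Delta^{1/4}\varepsilon_i(a)\Omega,\Delta^{1/4}x^*\Omega\ra.
\]
The hypothesis makes this map compact. So $\cH_{\varepsilon_i}$ is mixing by Lemma \ref{Lem=Mixing}. Lemma \ref{Lem=Maps} and Theorem \ref{Thm=Main} now apply.
\end{proof}

\section{Mixing bimodules that are not strictly mixing}\label{Sect=Counter}

Fix numbers $\epsilon_n\in(0,\frac12]$ such that
\begin{equation}\label{Eqn=Eps}
\epsilon_n\to0,\qquad\sum_n\epsilon_n=\infty.
\end{equation}
The first condition will give mixing, and the second will rule out strict mixing. Consider the infinite tensor product
\[
(P,\omega)=\bigotimes_{n\geq1}(M_2(\mathbb C),\omega_n),
\]
where $\omega_n$ has density $\mathrm{diag}(1-\epsilon_n,\epsilon_n)$. Write $\Omega=\omega^{1/2}$ and let $\Delta$ be its modular operator.

Let $u_n\in P$ be the matrix $e_{12}+e_{21}$ placed in the $n$-th factor, and let $A\subset P$ be the von Neumann algebra generated by the $u_n$. For a finite set $S\subset\mathbb N$ put $u_S=\prod_{n\in S}u_n$. The vectors $u_S\Omega$ form an orthonormal basis of $\overline{A\Omega}$. Thus $A$ is the diffuse abelian algebra $L^\infty(\{\pm1\}^{\mathbb N})$ for the Haar measure, and $u_n\to0$ $\sigma$-weakly.

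\begin{lem}\label{Lem=Compact}
The map $A\ni a\mapsto\Delta^{1/4}a\Omega$ is compact.
\end{lem}
\begin{proof}
Put $c_n=2\sqrt{\epsilon_n(1-\epsilon_n)}$. If $\rho$ is the density of $\omega_n$ and $u=e_{12}+e_{21}$, then
\[
\mathrm{Tr}(\rho^{1/2}u\rho^{1/2}u)=c_n,\qquad \mathrm{Tr}(\rho^{1/2}u\rho^{1/2})=0.
\]
Consequently
\[
\la\Delta^{1/4}u_S\Omega,\Delta^{1/4}u_{S'}\Omega\ra=\delta_{S,S'}\prod_{n\in S}c_n.
\]
We have $c_n\leq1$ and $c_n\to0$. So for each $\delta>0$ only finitely many of these products exceed $\delta$. As $\Delta^{1/4}$ is closed, it restricts to a compact operator on $\overline{A\Omega}$.
\end{proof}

\begin{lem}\label{Lem=Recurrent}
If $y\in P_+$ and $\omega(u_nyu_n)\to0$, then $y=0$.
\end{lem}
\begin{proof}
Let $p_n$ be the matrix unit $e_{22}$ in the $n$-th factor. These projections lie in the centralizer of $\omega$, they are independent, and $\omega(p_n)=\epsilon_n$. Comparing densities in the $n$-th factor gives
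\[
\omega(u_nyu_n)=\frac{1-\epsilon_n}{\epsilon_n}\,\omega(p_ny)+\frac{\epsilon_n}{1-\epsilon_n}\,\omega((1-p_n)y)\geq\frac{\omega(p_ny)}{2\epsilon_n}.
\]
Put $s_k=\sum_{n\leq k}\epsilon_n$ and $h_k=s_k^{-1}\sum_{n\leq k}p_n$. By independence, $\omega((h_k-1)^2)\leq1/s_k\to0$. Hence
\[
\frac1{s_k}\sum_{n\leq k}\epsilon_n\,\omega(u_nyu_n)\geq\frac12\,\omega(h_ky)\longrightarrow\frac12\,\omega(y).
\]
The left-hand side tends to $0$, because $\omega(u_nyu_n)\to0$ and $s_k\to\infty$. So $\omega(y)=0$, and $\omega$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Counter}]
\textbf{Step 0: Construction of the bimodule.}
Choose positive integers $k_n\to\infty$ so slowly that the numbers $\epsilon_n=\mu^{k_n}/(1+\mu^{k_n})$ satisfy \eqref{Eqn=Eps}. The injective factor $P\,\overline\otimes\,R_\mu$ absorbs $R_\mu$, and the modular group of its product state has period $2\pi/|\log\mu|$. It is therefore of type III$_\mu$, and so isomorphic to $R_\mu$ \cite{Con}. We may thus assume that $P\subset N$ with a normal faithful conditional expectation $E:N\to P$. Put $\psi=\omega\circ E$.

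Since $M$ is diffuse, it has a faithful normal state $\varphi$ with diffuse centralizer \cite[Lemma 2.1]{HU}. Choose a unital diffuse abelian subalgebra $A_0$ of the centralizer. Let $E_0:M\to A_0$ be the $\varphi$-preserving conditional expectation and let $\iota:A_0\to A$ be an isomorphism. Set
\[
\theta=\iota\circ E_0:M\to N,\qquad\cH=\cH_\theta,\qquad v_n=\iota^{-1}(u_n).
\]
The map $V\zeta=1\otimes\zeta$ is an isometric right module map $L^2(N)\to\cH$, and $MVL^2(N)$ has dense span. Since $v_n$ and $u_n=\theta(v_n)$ are unitaries, we have $\|v_n\otimes\zeta-1\otimes u_n\zeta\|=0$. That is,
\begin{equation}\label{Eqn=Intertwine}
v_nV=Vu_n.
\end{equation}

\textbf{Step 1: $\cH$ is mixing.}
The vector $\eta_0=V\psi^{1/2}$ is cyclic. Using the inclusion $L^2(P)\subset L^2(N)$ and \eqref{Eqn=KMS}, we get
\[
C_{\eta_0}(a)(x)=\la\theta(a)\Omega E(x),\Omega\ra=\la\Delta^{1/4}\theta(a)\Omega,\Delta^{1/4}E(x)^*\Omega\ra.
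\]
This map is compact by Lemma \ref{Lem=Compact}. Apply Lemma \ref{Lem=Mixing}.

\textbf{Step 2: $\cH_\mix=\{0\}$ for the states $\varphi$ and $\psi$.}
Let $\xi\in\cH_\mix$, put $L=L(\xi)$, and fix $b\in M$. We claim that
\begin{equation}\label{Eqn=Decay}
\|L^*bv_n\eta\|\to0\qquad\text{for all }\eta\in\cH.
\end{equation}
If $\eta=c\xi y$ with $c\in M$ and $y\in N$, then
\[
L^*bv_n\eta=\big(T(\xi)\,bv_nc\,\varphi^{1/2}\big)y.
\]
This tends to $0$ in norm, since $T(\xi)$ is compact and $v_n\to0$ $\sigma$-weakly. By uniform boundedness, \eqref{Eqn=Decay} holds on the closed span $\cH(\xi)$ of such vectors. The orthogonal complement of $\cH(\xi)$ is invariant under $M$, and $L^*$ vanishes on it. This proves the claim.

The operator $x=L^*bV$ on $L^2(N)$ commutes with the right action, so $x\in N$. By \eqref{Eqn=Intertwine} and \eqref{Eqn=Decay},
\[
\omega\big(u_nE(x^*x)u_n\big)=\|xu_n\psi^{1/2}\|^2=\|L^*bv_n\eta_0\|^2\longrightarrow0.
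\]
Lemma \ref{Lem=Recurrent} and the faithfulness of $E$ give $x=0$. Thus $L^*$ vanishes on $bVL^2(N)$ for every $b\in M$. It follows that $L=0$, and so $\xi=0$.

By Theorem \ref{Thm=OOT}(c), $\cH$ is not strictly mixing for any choice of weights.
\end{proof}

\begin{cor}\label{Cor=Factors}
Let $M$ and $N$ be factors with separable preduals, neither of type III$_0$. Every mixing $M$-$N$ bimodule is strictly mixing if and only if one of the factors is of type I or both are of type II.
\end{cor}
\begin{proof}
Conjugation of bimodules allows us to exchange $M$ and $N$. Suppose that $M$ is of type I, and equip it with its trace. For a bounded vector $\xi$ and a finite rank projection $e\in M$, the vector $e\xi$ is bounded and $T(e\xi)$ has finite rank. So every bimodule is strictly mixing. If both factors are of type II, use Theorem \ref{Thm=SemiFinite}.

In the remaining case we may assume that $M$ is diffuse and $N$ is of type III$_\lambda$, $0<\lambda\leq1$. Such a factor contains the injective factor of the same type with a normal faithful conditional expectation \cite{HRS,HM}. The injective III$_1$ factor in turn has every Powers factor as a tensor factor. Theorem \ref{Thm=Counter} applies.
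\end{proof}

After Definition 4 of \cite{OOT} it is also asked whether $\cH_\mix$ is always a linear subspace. This fails already in type I.

\begin{prop}
Let $M=N=\mathcal B(\ell^2)$. There are a faithful normal state $\varphi=\psi$ and a bimodule $\cH$ such that $\cH_\mix$ is not closed under addition.
\end{prop}
\begin{proof}
Let $\varphi$ have density $D=\mathrm{diag}(d_n)$, with $d_n$ proportional to $2^{-n^2}$. Identify $L^2(M)$ with the Hilbert--Schmidt operators, so that $\varphi^{1/2}=D^{1/2}$. Let $\cH$ be the direct sum of copies of $L^2(M)$ indexed by the odd positive integers $k$. Write $k'=k+1$ and $t_k=(d_{k'}/d_k)^{1/2}$, so that $t_k\to0$. Put
\[
\xi=(d_{k'}^{1/2}e_{kk'})_k,\qquad\eta=(d_{k'}^{1/2}e_{k'k})_k.
\]
For $h=(h_{ij})\in L^2(M)$ we have
\[
L(\xi)h=(e_{kk'}h)_k,\quad R(\xi)h=(t_khe_{kk'})_k,\quad L(\eta)h=(t_ke_{k'k}h)_k,\quad R(\eta)h=(he_{k'k})_k.
\]
All four maps are contractions, so $\xi$ and $\eta$ are bounded. The operators
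\[
T(\xi)h=\sum_kt_kh_{kk}e_{k'k'},\qquad T(\eta)h=\sum_kt_kh_{k'k'}e_{kk},\qquad L(\eta)^*R(\xi)h=\sum_kt_k^2h_{k'k}e_{kk'}
\]
are compact. However, $L(\xi)^*R(\eta)h=\sum_kh_{kk'}e_{k'k}$ defines a partial isometry of infinite rank. The sum of these four operators is $T(\xi+\eta)$, which is therefore not compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Accardi and C. Cecchini, \emph{Conditional expectations in von Neumann algebras and a theorem of Takesaki}, J. Funct. Anal. \textbf{45} (1982).

\bibitem{AD} C. Anantharaman-Delaroche, \emph{Amenable correspondences and approximation properties for von Neumann algebras}, Pacific J. Math. \textbf{171} (1995).

\bibitem{BF} J. Bannon and J. Fang, \emph{Some remarks on Haagerup's approximation property}, J. Operator Theory \textbf{65} (2011).

\bibitem{BDL} D. Buchholz, C. D'Antoni and R. Longo, \emph{Nuclear maps and modular structures I}, J. Funct. Anal. \textbf{88} (1990).

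\bibitem{COST} M. Caspers, R. Okayasu, A. Skalski and R. Tomatsu, \emph{Generalisations of the Haagerup approximation property to arbitrary von Neumann algebras}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014).

\bibitem{CS} M. Caspers and A. Skalski, \emph{The Haagerup property for arbitrary von Neumann algebras}, Int. Math. Res. Not. (2015); arXiv:1312.1491.

\bibitem{Cho} M. Choda, \emph{Group factors of the Haagerup type}, Proc. Japan Acad. Ser. A \textbf{59} (1983).

\bibitem{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976).

\bibitem{DKP} C. Ding, S. Kunnawalkam Elayavalli and J. Peterson, \emph{Properly proximal von Neumann algebras}, Duke Math. J. \textbf{172} (2023).

\bibitem{Haa79} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979).

\bibitem{Haa85} U. Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. \textbf{56} (1985).

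\bibitem{HM} U. Haagerup and M. Musat, \emph{Classification of hyperfinite factors up to completely bounded isomorphism of their preduals}, J. Reine Angew. Math. \textbf{630} (2009).

\bibitem{HRS} U. Haagerup, H. Rosenthal and F. Sukochev, \emph{Banach embedding properties of non-commutative $L^p$-spaces}, Mem. Amer. Math. Soc. \textbf{163} (2003).

\bibitem{HT} F. Hiai and M. Tsukada, \emph{Strong martingale convergence of generalized conditional expectations on von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{282} (1984).

\bibitem{HR} C. Houdayer and \'E. Ricard, \emph{Approximation properties and absence of Cartan subalgebra for free Araki--Woods factors}, Adv. Math. \textbf{228} (2011).

\bibitem{HU} C. Houdayer and Y. Ueda, \emph{Asymptotic structure of free product von Neumann algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016).

\bibitem{OOT} R. Okayasu, N. Ozawa and R. Tomatsu, \emph{Haagerup approximation property via bimodules}, Math. Scand. \textbf{121} (2017). Numbering as in arXiv:1501.06293.

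\bibitem{OT} R. Okayasu and R. Tomatsu, \emph{Haagerup approximation property for arbitrary von Neumann algebras}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015). Numbering as in arXiv:1312.1033.

\bibitem{PS} J. Peterson and T. Sinclair, \emph{On cocycle superrigidity for Gaussian actions}, Ergodic Theory Dynam. Systems \textbf{32} (2012).

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\end{thebibliography}

\end{document}
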